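\documentclass[reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Outbreak probability and infection times on GIRGs]{Outbreak probability and exact infection times for bootstrap percolation on geometric inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $k$-neighbour bootstrap percolation on geometric inhomogeneous random graphs, started from random seeds in a ball. Koch and Lengler located the threshold for an outbreak and, when the geometry is strong ($\alpha>\beta-1$), found its speed to first order. We prove that with high probability the process either infects at most $k-2$ new vertices or reaches linear size. We give a necessary and sufficient criterion for an outbreak for every weak power law. For strong power laws we find the order of the outbreak probability at every infection rate, and for regular models we find its limit in the critical window. We also settle the open case $\alpha\le\beta-1$. For all $\alpha>1$ and strong power laws, we determine the number of rounds up to an additive constant, and the infection time of a vertex of large weight up to a single round.
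\end{abstract}
\maketitle

\section{Introduction}

Habits, beliefs and failures are often passed on only after repeated exposure. The simplest model of this is \emph{bootstrap percolation}~\cite{CLR}, in which a vertex becomes infected once $k\ge2$ of its neighbours are infected. The networks that carry such processes tend to have heavy-tailed degrees and a latent geometry. \emph{Geometric inhomogeneous random graphs} (GIRGs)~\cite{BKL} have both. Their degrees follow a power law with exponent $\beta\in(2,3)$, and a second parameter $\alpha>1$ controls how rare long edges are.

Koch and Lengler~\cite{KL} studied the process on a GIRG with about $n$ vertices when each vertex of a ball, containing $\nu\to\infty$ vertices in expectation, is a seed with probability $\rho$. Their main theorem places the threshold for a linear outbreak at $\rho_c=\nu^{-1/(\beta-1)}$. This is exact up to constant factors for strong power laws, and up to factors $\nu^{o(1)}$ for weak ones. For strong power laws and $\rho=\Theta(\rho_c)$ they showed that the outbreak probability stays away from $0$ and $1$. They also found the speed of the outbreak up to a factor $1+o(1)$ when $\alpha>\beta-1$, and they left the case $\alpha\le\beta-1$ open.

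\subsection{Our contribution}
We first sharpen the threshold theorem. Theorem~\ref{thm:main} shows that the outcome is decided by the first $k-1$ infections, and it closes the gap for weak power laws. Theorem~\ref{thm:prob} gives the outbreak probability. For example, under a strong power law it has order $(\rho/\rho_c)^{(\beta-1)(k-1)}$ for $1/\nu\le\rho\le\rho_c$.

We then determine the speed for all $\alpha>1$. For strong power laws, Theorem~\ref{thm:rounds} replaces the factor $1+o(1)$ in the number of rounds by an additive constant, and Theorem~\ref{thm:time} confines infection times to two consecutive values. These values do not depend on $k$: up to one round, the infection time is the graph distance from the seeds. Theorem~\ref{thm:contain} extends the quarantine strategy of~\cite{KL} to all $\alpha$.

\subsection{Related work}
With seeds spread over the whole graph, the threshold was found by Amini and Fountoulakis~\cite{AF} for power-law Chung--Lu graphs and by Candellero and Fountoulakis~\cite{CF} for hyperbolic random graphs. For Chung--Lu graphs, general weight sequences are treated in~\cite{FKKM} and the final size in~\cite{AFP}. In $G(n,p)$ the critical window is Gaussian~\cite{JLTV}; see~\cite{R} for heterogeneous thresholds. Our window is instead governed by a Poisson number of hubs.

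Section~\ref{sec:lower} refines the mechanism identified in~\cite{KL}, where the infection moves outwards along hubs and then down to smaller weights. The tiling argument in that section is also from~\cite{KL}. Section~\ref{sec:upper} uses the truncated path counting of Dereich, M\"onch and M\"orters~\cite{DMM}, together with the device of singling out one long edge, as in Gracar, Grauer and M\"orters~\cite{GGM}. First-order distances in related spatial models are known from~\cite{GGM,HK}, and their fluctuations in the configuration model from~\cite{HHZ}.

\section{Model and notation}

\subsection{Graph model}
We use the model of~\cite{KL}, rescaled to unit density and to weights at least $1$. Let $\TT$ be the $d$-dimensional torus of volume $n$ with the maximum norm, so that balls are cubes. The positions $x_v$ of the vertices $v\in V$ form a Poisson process of intensity $1$. The weights $w_v$ are independent copies of a random variable $W\ge1$. For $\tau\in(1,2)$ consider the conditions
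\[
\text{(U)}\quad\Pr[W\ge y]=O(y^{-\tau}),\qquad\qquad\text{(L)}\quad\Pr[W\ge y]=\Omega(y^{-\tau})\qquad(y\ge1).
\]
Fix $\beta\in(2,3)$. We always assume a \emph{weak power law}: (U) holds for all $\tau<\beta-1$ and (L) for all $\tau>\beta-1$. The power law is \emph{strong} if both hold for $\tau=\beta-1$.

Put $D(u,v):=(2\|x_u-x_v\|)^d$. Given the vertices, edges appear independently with probabilities $p(u,v)$, where
\[
p(u,v)=\Theta\bigl(\min\{1,w_uw_v/D(u,v)\}^\alpha\bigr)
\]
for a constant $\alpha\in(1,\infty)$. We also allow $\alpha=\infty$. This means that $p(u,v)\ge c$ if $D(u,v)\le cw_uw_v$ and $p(u,v)=0$ if $D(u,v)>Cw_uw_v$, for some constants $c,C>0$.

\subsection{Localised bootstrap percolation}
Fix $k\ge2$. Let $B_0$ be the ball around $0$ of volume $\nu$, where $\nu\to\infty$ and $\nu\le n$. Each vertex in $B_0$ is a \emph{seed} independently with probability $\rho=\rho(n)\in(0,1]$. The set of seeds is $S=V^{\le0}$, and $V^{\le i+1}$ consists of $V^{\le i}$ and all vertices with at least $k$ neighbours in $V^{\le i}$. The final set is $V^{\le\infty}$, and $L_v:=\inf\{i:v\in V^{\le i}\}$.

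\subsection{Asymptotic expressions and further notation}
Limits are taken as $n\to\infty$, and whp means with probability $1-o(1)$. The letters $c,C$ denote positive constants that may change from line to line. We set
\[
\tau:=\beta-1,\qquad\gamma:=\tau-1,\qquad\zeta:=1/\gamma,\qquad m:=\min\{\alpha,\tau\}.
\]
There is one exception. In a statement that assumes (U) or (L), $\tau$ may be any exponent for which that condition holds, and all other quantities are defined from this $\tau$.

A ball $Q$ has volume $|Q|$, and $bQ$ is the concentric ball with $b$ times its radius. We write $\Delta(v)$ for the geometric distance from $x_v$ to $B_0$, and $\dist$ for graph distance. A \emph{fixed} vertex is one that is added to the Poisson process with a prescribed position and weight. Both may depend on $n$, so statements about fixed vertices are uniform.

\section{Main results}

The process is controlled by
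\[
\lambda:=\nu\,\EE\bigl[\min\{1,\rho W\}^k\bigr].
\]
For a strong power law, $\lambda=\Theta(\nu\rho^{\beta-1})$.

\begin{thm}\label{thm:main}
There is a constant $c_0>0$, independent of $\nu$ and $\rho$, such that the \emph{outbreak} event $\cO:=\{|V^{\le\infty}|\ge c_0n\}$ satisfies the following.
\begin{enumerate}[(i)]
\item For every $\rho$, whp $\cO$ holds or $|V^{\le\infty}\setminus S|\le k-2$.
\item If $\lambda\to\infty$, then $\cO$ holds whp.
\item If $\lambda=\Theta(1)$, then $\cO$ and $\{V^{\le\infty}=S\}\setminus\cO$ both have probability $\Omega(1)$.
\item If $\lambda\to0$, then whp $V^{\le\infty}=S$ and $\cO$ fails.
\end{enumerate}
\end{thm}

The critical window is described by a finite process. Given $\xi>0$ and $p_\infty\in(0,1]$, take independent Poisson numbers $N_2,\dots,N_k$ of vertices of types $2,\dots,k$, with
\begin{equation}\label{eq:means}
\EE[N_j]=\frac{\xi\tau\,\Gamma(j-\tau)}{j!}\quad(j<k),\qquad\EE[N_k]=\frac{\xi\,\Gamma(k-\tau)}{(k-1)!}.
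\end{equation}
Join each pair independently with probability $p_\infty$. A vertex of type $j$ becomes infected once it has $k-j$ infected neighbours. Let $\pi_k(\xi,p_\infty)$ be the probability that at least $k-1$ vertices become infected. For example,
\[
\pi_2(\xi,p_\infty)=1-e^{-\xi\Gamma(3-\beta)},\qquad\pi_k(\xi,1)=\Pr[N_j+\dots+N_k>k-j\text{ for all }2\le j\le k].
\]

\begin{thm}\label{thm:prob}
\begin{enumerate}[(a)]
\item For a strong power law,
\[
\Pr[\cO]=\begin{cases}\Theta\bigl(\min\{1,\nu\rho^{\beta-1}\}^{k-1}\bigr)&\text{if }\rho\nu\ge1,\\ \Theta\bigl((\rho\nu)^k\nu^{-(\beta-2)(k-1)}\bigr)&\text{if }\rho\nu\le1.\end{cases}
\]
\item Suppose that $\Pr[W\ge y]$ is regularly varying, and that $p(u,v)=F(w_uw_v/D(u,v))$ for a fixed function $F$ with $\lim_{t\to\infty}F(t)=p_\infty$. Put $K_F:=\EE[W]\int_0^\infty F(1/t)\,dt$. If $\nu\Pr[W\ge1/(K_F\rho)]\to\xi\in(0,\infty)$, then $\Pr[\cO]\to\pi_k(\xi,p_\infty)$.
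\end{enumerate}
\end{thm}

We turn to the speed. As in~\cite{KL}, let $i_\infty:=\log_\zeta\log_\nu n+\log_\zeta\log n$.

\begin{thm}\label{thm:rounds}
Let $\nu=o(n)$ and $t=t(n)$, and assume a strong power law.
\begin{enumerate}[(a)]
\item If $t-i_\infty\to-\infty$, then $|V^{\le t}|/n\to0$ in probability.
\item If $t-i_\infty$ is bounded below, then whp $\cO$ implies $|V^{\le t}|=\Omega(n)$.
\end{enumerate}
For a weak power law and any constant $\delta>0$, the two conclusions hold for $t\le(1-\delta)i_\infty$ and $t\ge(1+\delta)i_\infty$, respectively.
\end{thm}

For $a,w,R\ge1$ and $\eps\in(-1,1)$, let $\ell_\eps(a,w,R)$ be the least integer $\ell\ge1$ such that
\begin{equation}\label{eq:ell}
a^{\zeta^s}w^{\zeta^t}\ge R^{1+\eps}\qquad\text{for all integers }s,t\ge0\text{ with }s+t=\ell-1.
\end{equation}
If \eqref{eq:ell} holds for $\ell$, then it holds for $\ell+1$. When $\nu\rho^\tau\ge1$, we associate with the position of a vertex $v$ the quantities
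\begin{gather*}
R:=\max\{\Delta(v)^d,\rho^{-\tau}\},\qquad\nu_*:=\min\{\nu,R\},\qquad a_0:=(\nu_*\rho)^{1/m},\qquad a_1:=(\nu_*\rho^{\tau-m})^{1/m},\\
\Lambda_\eps(w):=\max\bigl\{2,\ \min\{\ell_\eps(a_0,w,R),\,1+\ell_\eps(a_1,w,R)\}\bigr\}.
\end{gather*}

\begin{thm}\label{thm:time}
Let $\lambda\to\infty$, let $\delta>0$ be constant, and let $v$ be a fixed vertex of weight $w\to\infty$ in any position.
\begin{enumerate}[(a)]
\item For a strong power law and every constant $\eps\in(0,1)$, whp
\[
\Lambda_{-\eps}(w)\le\max\{2,\dist(S,v)\}\le\max\{2,L_v\}\le\Lambda_\eps(w).
\]
If $w\le\max\{R,\nu\}^{1-\delta}$ and $\eps$ is small in terms of $\delta$, then $\Lambda_\eps(w)\le\Lambda_{-\eps}(w)+1$.
\item Suppose that $R:=\Delta(v)^d\ge\nu$ and $w\le R^{1-\delta}$, and put $\Lambda:=\log_\zeta\log_\nu R+\log_\zeta\log_wR$. Then whp $L_v=(1\pm o(1))\Lambda\pm O(1)$. For a strong power law, whp $L_v=\Lambda\pm O(1)$.
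\end{enumerate}
\end{thm}

\begin{thm}\label{thm:contain}
Let $b>\zeta$ be constant; for a strong power law $b=\zeta$ is allowed. There is a constant $C$ such that whp, for all $i\ge0$, the set $V^{\le i}$ lies in the ball $\widetilde B_i$ around $0$ of volume $\min\{n,\nu^{Cb^i}\}$. The expected number of edges leaving $\widetilde B_i$ is at most $|\widetilde B_i|^{\max\{2-m,\,1-1/d\}+o(1)}$.
\end{thm}

\subsection{Outline}
\textbf{Bottleneck.} Each of the first $k-1$ infected non-seeds has two seed neighbours, and near the threshold only hubs do. After $k-1$ hubs are infected, any common neighbour of theirs needs just one seed, and such vertices are plentiful. So the outcome depends only on the vertices with at least two seed neighbours. These form approximately a Poisson process (Section~\ref{sec:threshold}).

\textbf{Speed.} The obstacle in~\cite{KL} for $\alpha\le\beta-1$ is that many light vertices can jointly reach further than the heaviest one. We therefore measure a set by the $\ell^m$-norm of its weights. Seen from outside, the source then acts like one vertex of weight $a_0$ in round $0$ and one of weight $a_1$ in round $1$. Its later states turn out to be irrelevant. In each step a reachable weight is raised to the power $\zeta$, both forwards from the source and backwards from $v$, and this leads to~\eqref{eq:ell} (Sections~\ref{sec:evolution} and~\ref{sec:time}).

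\subsection{Additional remarks}
The bound $k-2$ in Theorem~\ref{thm:main} is optimal: the proof of Theorem~\ref{thm:prob}(b) shows that it is attained when $N_k=k-2$ and all other $N_j$ vanish. Theorem~\ref{thm:prob}(b) needs a regularity assumption because the general model specifies $p$ only up to constants. Theorem~\ref{thm:rounds}(a) fails for $\nu=\Theta(n)$ and $\rho=1$, so $\nu=o(n)$ is the full range; in~\cite{KL} the source has to be polynomially smaller than the torus.

The maximum with $2$ in Theorem~\ref{thm:time} loses little, since round $1$ is decided by the number of seed neighbours of $v$, which is Poisson. For small $\delta$, a first moment bound shows that whp every vertex of the graph satisfies $w\le\max\{R,\nu\}^{1-\delta}$. Heavier fixed vertices are also treated in~\cite{KL}, and for them we claim no improvement. We have not optimised $C$ in Theorem~\ref{thm:contain}.

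\section{Preliminaries}

\subsection{Tools}
We write $du$ for integration over the position and the weight distribution of $u$, and $dx_u$ for the position alone. We use two standard facts about Poisson processes~\cite{LP}. If the vertices are coloured independently, then the colour classes are independent Poisson processes. By \emph{Mecke's formula}, the expected number of $j$-tuples of distinct vertices with some property is the integral, over $du_1\cdots du_j$, of the probability that fixed vertices $u_1,\dots,u_j$ have it. We also use the Chernoff bound: a Poisson variable or a sum of independent indicators with mean $M$ is below $M/2$ with probability at most $e^{-M/8}$.

Under (U), integration by parts gives, for $y,z>0$ and $0\le\theta<\tau$,
\begin{equation}\label{eq:mom}
\EE[W^\theta;W\ge y]\le Cy^{\theta-\tau},\qquad\EE[W^2;W\le y]\le Cy^{1-\gamma},\qquad\EE[W^\theta\min\{1,zW\}]\le Cz^{\tau-\theta},
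\end{equation}
where the last bound is for $\theta\ge1$.

For a small constant $\eta>0$ and $z\ge1$ define
\[
[z]_j^\pm:=z^{\zeta^j\pm\eta(\zeta^j-\zeta^{j/2})},\qquad\eta':=\eta(1-\sqrt\gamma).
\]
Then $[z]_0^\pm=z$, and
\begin{equation}\label{eq:ladder}
z^{(1-\eta)\zeta^j}\le[z]_j^-\le z^{\zeta^j}\le[z]_j^+\le z^{(1+\eta)\zeta^j},\qquad[z]_j^\pm\bigl([z]_{j+1}^\pm\bigr)^{-\gamma}=z^{\mp\eta'\zeta^{j/2}}.
\end{equation}

\begin{lem}\label{lem:arith}
Let $0<\delta<1/2$ and $1<a,w\le R^{1-\delta}$, and let $\eps>0$ be small in terms of $\delta$. Then $\ell_\eps(a,w,R)\le\ell_{-\eps}(a,w,R)+1$, and both numbers are $\log_\zeta\log_aR+\log_\zeta\log_wR\pm O(1)$. This holds uniformly for $\tau$ in compact subsets of $(1,2)$.
\end{lem}
\begin{proof}
Let $s+t=\ell_{-\eps}$, $x:=\zeta^s\log_Ra$ and $y:=\zeta^t\log_Rw$, and suppose that $x+y<1+\eps$. If $s\ge1$, then $\gamma x+y\ge1-\eps$, so $x=O(\eps)$. If $s=0$, then $x\le1-\delta$. The same applies to $t$ and $y$. As $s+t\ge1$, we get $1-\eps\le x+y\le1-\delta+O(\eps)$, a contradiction. This proves the first claim.

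If $s+t\ge\log_\zeta\log_aR+\log_\zeta\log_wR+2\log_\zeta2$, then one factor in~\eqref{eq:ell} is at least $R^2$. This gives the upper bound. The lower bound is trivial if $a,w>R^{\delta/2}$. Otherwise take $s$ maximal with $a^{\zeta^s}\le R^{\delta/2}$, or $s=0$ if there is none, and choose $t$ likewise for $w$. The product in~\eqref{eq:ell} is then at most $R^{1-\delta/2}$, so $\ell_{-\eps}>s+t+1$.
\end{proof}

\subsection{Basic properties of GIRGs}
For $1\le\theta\le m$ we have
\begin{equation}\label{eq:pupper}
p(u,v)\le C\min\{1,w_uw_v/D(u,v)\}^\theta,\qquad\int p(u,v)\,dx_v\le Cw_uw_v.
\end{equation}
The second bound follows from the first with $\theta>1$, since $\{x_v:D(u,v)\le t\}$ has volume $\min\{t,n\}$. There is also a constant $\kappa\ge1$ such that
\begin{equation}\label{eq:plower}
p(u,v)\ge c\quad\text{whenever $u$ and $v$ lie in a ball of volume at most }w_uw_v/\kappa.
\end{equation}
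Hence, for $u$ in a ball $Q$ and $y\ge1$, the number of neighbours of $u$ in $Q$ of weight at least $y$ is Poisson with mean at least
\begin{equation}\label{eq:nbrs}
c\min\{w_uy,|Q|\}\Pr[W\ge y].
\end{equation}
The number of seed neighbours of a fixed vertex $u$ is Poisson with mean $\mu(u):=\rho\int_{x_z\in B_0}p(u,z)\,dz$. We have $\mu(u)\le C\rho w_u$ and $\int\mu(u)\,dx_u\le C\rho\nu w_u$, and so
\begin{equation}\label{eq:two}
\int\min\{1,\mu(u)\}^2\,dx_u\le C\rho\nu w_u\min\{1,\rho w_u\}.
\end{equation}
For $u$ in $B_0$, \eqref{eq:nbrs} gives $\mu(u)\ge c\rho\min\{w_u,\nu\}$.

\section{Evolution of the process}\label{sec:evolution}

\subsection{Lower bound on the speed}\label{sec:lower}
Everything in this subsection remains true, with other constants, if $V$ is replaced by a colour class of constant probability.

A set $I$ of vertices in a ball $Q$ has \emph{strength $a$ in $Q$ with margin $M$} if $\sum_{z\in I}p(u,z)\ge M$ for every ball $Q'\supseteq Q$ and every possible vertex $u$ in $Q'$ with $w_u\ge|Q'|/a$. We omit the margin if it tends to infinity. In that case such a vertex $u$ has $k$ neighbours in $I$ with probability $1-o(1)$. The property persists if $a$ is decreased or $Q$ is enlarged. By~\eqref{eq:plower}, any $N$ vertices of weight at least $\kappa a$ in $Q$ have strength $a$ with margin $cN$.

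\begin{lem}\label{lem:out}
Assume (L). Let $\eps>0$, and let $\eta$ be small in terms of $\eps$. Let $Q\subseteq Q'$ be concentric balls with $|Q|\to\infty$. Start the process from a set $I$ of fixed vertices with strength $a\ge|Q|^{\gamma/\tau+\eps}$ in $Q$. If $s\ge1$ and $a^{\tau\zeta^s}\le|Q'|$, then whp a set of strength $a^{(1-\eta)\zeta^s}$ in $Q'$ is infected by round $s$.
\end{lem}
\begin{proof}
Put $h_j:=[a]_j^-$, and for $1\le j\le s$ let $Q_j$ be the concentric ball of volume $h_{j-1}h_j$. By~\eqref{eq:ladder}, $Q\subseteq Q_1\subseteq\dots\subseteq Q_s\subseteq Q'$. Give each vertex colour $j\ge1$ with probability $2^{-j}$. Let $I_0:=I$, and let $I_j$ consist of the vertices of colour $j$ in $Q_j$ that have weight at least $\kappa h_j$ and at least $k$ neighbours in $I_{j-1}$.

Expose the colours in order. If $I_{j-1}$ has strength $h_{j-1}$ with a large margin, then $|I_j|$ is Poisson with mean at least
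\[
M_j:=c2^{-j}h_{j-1}h_j^{-\gamma}=c2^{-j}a^{\eta'\zeta^{(j-1)/2}}.
\]
So, except with probability $e^{-M_j/8}$, the set $I_j$ has strength $h_j$ in $Q_j$ with margin $cM_j$. Finally, $\min_jM_j\to\infty$ and $\sum_je^{-M_j/8}\to0$.
\end{proof}

\begin{lem}\label{lem:down}
Assume (L). Let $Q$ be a large ball and $1\le y\le|Q|^{1/\tau-\eta}$. Infect the vertices of weight at least $y$ in $Q$ independently, each with probability at least $1/2$, and run the process inside $Q$. Let $w\ge2$ and $t\ge1$ satisfy $w^{(1-\eta)\zeta^t}\ge y$. Then a fixed vertex of weight at least $w$ in $Q$ is infected by round $t$ with probability at least $1-C\exp(-c\min\{w,|Q|\}^c)$.
\end{lem}
\begin{proof}
We may decrease $t$ to the least $t\ge1$ with $[w]_t^-\ge y$, so $t=O(\log\log|Q|)$. Put $y_j:=[w]_j^-$ for $j<t$, and $y_t:=y$. Let $e_j$ be the supremum, over fixed vertices $u$ in $Q$ with $w_u\ge y_j$, of the probability that $u$ is not infected by round $t-j$. For $j<t$, the number of neighbours of such a $u$ in $Q$ with weight at least $y_{j+1}$ is Poisson. By~\eqref{eq:ladder} and~\eqref{eq:nbrs}, its mean satisfies
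\[
M\ge M_j:=c\min\{w^{\eta'\zeta^{j/2}},|Q|^{\tau\eta}\}.
\]
Thinning gives $e_{t-1}\le Ce^{-cM_{t-1}}$.

Let $j<t-1$. By Mecke's formula, the expected number of these neighbours that are not infected by round $t-j-1$ in the graph without $u$ is at most $Me_{j+1}$. This number exceeds $M/4$ with probability at most $4e_{j+1}$. Hence $e_j\le Ce^{-cM_j}+4e_{j+1}$, where the constant $C$ covers the case $M<4k$. It follows that $e_0\le C\sum_{j<t}4^je^{-cM_j}$, and $4^t=(\log|Q|)^{O(1)}$ gives the claim.
\end{proof}

\begin{prop}\label{prop:fast}
Assume (L) and let $\eps>0$. Start the process from a set of fixed vertices with strength $a$ in a ball $Q$, where $|Q|\to\infty$ and $|Q|^{\gamma/\tau+\eps}\le a\le|Q|$.
\begin{enumerate}[(a)]
\item A fixed vertex $v$ of weight $w\to\infty$ in a concentric ball $Q'\supseteq Q$ is whp infected by round $\ell_\eps(a,w,|Q'|)$.
\item For every constant $K$, whp $\Omega(n)$ vertices are infected by round $\log_\zeta\log_{|Q|}n+\log_\zeta\log n-K$. The hidden constant does not depend on $Q$ or on the initial set.
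\end{enumerate}
\end{prop}
\begin{proof}
Take $\delta$ small in terms of $\eps$, and $\eta$ small in terms of $\delta$. In (b) let $Q':=\TT$. Put $R:=|Q'|$ and $\phi_s:=\zeta^s\log_Ra$. Let $s^*$ be the least $s\ge0$ with $\phi_s\ge\gamma/\tau+\delta$. Split $V$ into two colour classes.

Let $s\le s^*$. Using the first class only, whp a set of strength $R^\phi$ in $Q'$ is infected by round $s$, where $\phi:=\phi_0$ if $s=0$ and $\phi:=(1-\eta)\min\{\phi_s,1/\tau\}$ otherwise. Indeed, for $s\ge1$ we have $\phi_s\le1/\tau+\zeta\delta$, so Lemma~\ref{lem:out} applies after replacing $a$ by $a^{1-O(\delta)}$ if necessary. Note that $\phi\ge\phi_s-O(\delta)$, and that $\phi\ge\gamma/\tau+\eta$ if $s=s^*$.

Condition on the first class. The other vertices in $Q'$ of weight at least $y:=R^{1-\phi}$ have $k$ neighbours in this set independently, each with probability $1-o(1)$. Those that do are infected by round $s+1$. If $s=s^*$, then $y\le R^{1/\tau-\eta}$, so Lemma~\ref{lem:down} applies to the second class.

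(a) Let $\ell:=\ell_\eps(a,w,R)$, $s:=\min\{s^*,\ell-1\}$ and $t:=\ell-1-s$. By~\eqref{eq:ell},
\[
w^{\zeta^t}\ge R^{1+\eps-\phi_s}\ge yR^{\eps/2}\ge y^{1/(1-\eta)}.
\]
If $t=0$, then $v$ is whp infected by round $s+1=\ell$. Otherwise $s=s^*$, and Lemma~\ref{lem:down} gives infection by round $s+1+t=\ell$.

(b) Take $s=s^*\le\log_\zeta\log_{|Q|}n+O(1)$. By Lemma~\ref{lem:down} and Mecke's formula, whp all vertices of the second class with weight at least $n^{1/8}$ are infected by round $s^*+O(1)$. Tile $\TT$ by balls of volume $\Theta(\sqrt n)$. In each tile run a separate process on the second class, started from its vertices of weight at least $n^{1/8}$.

Let $w$ be a large constant. By Lemma~\ref{lem:down}, these processes together infect at least $cnw^{-\tau}$ vertices in expectation within $\lceil\log_\zeta\log_wn\rceil$ rounds. The tiles are independent, so the variance of this number is $O(n^{3/2})$, and Chebyshev's inequality applies. The total time is at most $\log_\zeta\log_{|Q|}n+\log_\zeta\log n-\log_\zeta\log w+O(1)$, where the $O(1)$ does not depend on $w$. Now choose $w$ large in terms of $K$.
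\end{proof}

\subsection{Upper bound on the speed}\label{sec:upper}
Since $L_v\ge\dist(S,v)$, it suffices to count paths. Given a function $g\ge0$, we assign to tuples $(z_1,\dots,z_J)$ of vertices the density
\begin{equation}\label{eq:density}
g(z_1)\,p(z_1,z_2)\cdots p(z_{J-1},z_J).
\end{equation}
A tuple is \emph{$a$-capped} if $w_{z_j}\le[a]_j^+$ for all $j$. By~\eqref{eq:ladder},
\begin{equation}\label{eq:tele}
a\prod_{j=1}^J\bigl([a]_j^+\bigr)^{1-\gamma}=[a]_J^+\prod_{j=0}^{J-1}[a]_j^+\bigl([a]_{j+1}^+\bigr)^{-\gamma}\le[a]_J^+\,a^{-\eta'J}.
\end{equation}

\begin{lem}\label{lem:caps}
Assume (U). Let $a$ be large and suppose that $\int g(z)\,dx_z\le Caw_z$. Then the integral of $w_{z_J}$ over the $a$-capped $J$-tuples is at most $C^J[a]_J^+$. The tuples, of any length, that exceed the cap in their last entry only have total mass $O(a^{-\eta'})$.
\end{lem}
\begin{proof}
Integrating out the positions of $z_J,\dots,z_1$ in turn gives at most $C^Jaw_{z_1}^2\cdots w_{z_{J-1}}^2w_{z_J}$. The first claim follows from~\eqref{eq:mom} and~\eqref{eq:tele}. For the second claim, the last factor $([a]_J^+)^{1-\gamma}$ becomes $([a]_J^+)^{-\gamma}$, so length $J$ contributes at most $(Ca^{-\eta'})^J$.
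\end{proof}

\begin{prop}\label{prop:slow}
Assume (U) and $\nu\rho^\tau\ge1$. Let $\eps\in(0,1)$ and $w\to\infty$, and let $v$ be a fixed vertex with $w_v\le w$. Then whp $\max\{2,\dist(S,v)\}\ge\Lambda_{-\eps}(w)$.
\end{prop}
\begin{proof}
We may assume that $\eps<1-1/m$ and that $\ell:=\Lambda_{-\eps}(w)-1\ge2$. We have to exclude paths of length at most $\ell$ from $S$ to $v$. By definition, for $i=0,1$ there are $s_i,t_i\ge0$ with
\begin{equation}\label{eq:fail}
s_i+t_i=\ell-1-i,\qquad a_i^{\zeta^{s_i}}w^{\zeta^{t_i}}\le R^{1-\eps}.
\end{equation}
Thus $R\to\infty$. Since $\rho\ge\nu_*^{-1/\tau}$, we have $a_0\to\infty$ and $a_1\ge\nu_*^{1/\tau}$. In particular $\ell=O(\log\log R)$.

If $R\le\nu$, we can take $s_0=s_1=0$. To see this, let $X\ge R^{1/\tau}$ and $XY\le R$. Then $Y^\zeta\le X$, and so
\[
X^\gamma Y^\zeta=XY\,(Y^\zeta/X)^{1-\gamma}\le XY.
\]
As $a_1\ge R^{1/\tau}$, this lets us lower $s_1$ to $0$ step by step. It does the same for $s_0$ if $a_0^\zeta\ge R^{1/\tau}$. Otherwise $a_0\le a_1^\gamma$, and one more application gives $a_0w^{\zeta^{\ell-1}}\le a_1w^{\zeta^{\ell-2}}\le R^{1-\eps}$.

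Let $q_i(u)$ be the probability that some path of length $i$ leads from a seed to the fixed vertex $u$. Then $q_0\le\rho$, and Mecke's formula gives $q_{i+1}(u)\le\int p(u,z)q_i(z)\,dz$. By~\eqref{eq:mom}, \eqref{eq:pupper} and induction,
\begin{equation}\label{eq:q}
q_i(u)\le\min\{1,Cw_u\rho^{\gamma^{i-1}}\}\qquad(i\ge1).
\end{equation}
Here $C$ does not depend on $i$, because $\gamma<1$.

Suppose first that $R=\rho^{-\tau}$. Then $a_1=1/\rho$ and $s_1=0$, so \eqref{eq:fail} gives $\rho^{\gamma^{\ell-1}}\le w^{-1-\eps}$. Therefore $\sum_{i\le\ell}q_i(v)\le\rho+Cw\sum_{j\ge0}w^{-(1+\eps)\zeta^j}=o(1)$, as required. From now on $R=\Delta(v)^d$.

\emph{Step 1: leaving the source.} Let $\eta$ be small in terms of $\eps$, and put $\theta:=m/(1+\eta)>1$. For $i\ge1$ define $a_i:=(\nu_*\rho^{\gamma^{i-1}(\tau-m)})^{1/m}$, which agrees with the earlier $a_1$. For $i\ge0$ let
\[
r_i:=(1-2^{-i})\nu_*^{1/d},\qquad A_i:=C_1^{i+1}a_i^{1+\eta},
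\]
where $C_1\ge2$ is a large constant. Call $u$ an \emph{$i$-exit} if $\Delta(u)>r_{i+1}$ and there is a path $u_0,\dots,u_i,u$ with $u_0\in S$ and $\Delta(u_i)\le r_i$. Let $g_i(u)$ be the probability that a fixed vertex $u$ is an $i$-exit. By~\eqref{eq:mom}, \eqref{eq:pupper} and~\eqref{eq:q},
\[
g_i(u)\le\int_{\Delta(z)\le r_i}p(u,z)q_i(z)\,dz\le Cw_u^\theta\,\frac{a_i^m}{\nu_*}\int_{\Delta(z)\le r_i}D(u,z)^{-\theta}\,dx_z.
\]
We may assume $\Delta(u)>r_{i+1}$. Then $\|x_u-x_z\|\ge2^{-i-1}\Delta(u)$ in these integrals, and $\Delta(u)\ge\nu_*^{1/d}/2$. If $R\le\nu$, the last integral is therefore at most $C^{i+1}R^{1-\theta}$. If $R>\nu$, its domain has volume at most $3^d\nu$, and $\Delta(u)\ge\|x_u\|/2$. Using also $g_i\le1$, we obtain
\begin{equation}\label{eq:g}
g_i(u)\le\begin{cases}A_iw_u/R&\text{if }R\le\nu,\\ \min\{1,A_iw_u/D(u,0)\}^\theta&\text{if }R>\nu.\end{cases}
\end{equation}
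In the second case $g_i$ obeys the same bounds as the edge probability to a vertex of weight $A_i$ at the origin. In particular $\int g_i(u)\,dx_u\le CA_iw_u$.

\emph{Step 2: later exits gain nothing.} We claim that for every $0\le i<\ell$ there are $s_i,t_i\ge0$, with $s_i=0$ if $R\le\nu$, such that
\begin{equation}\label{eq:split}
s_i+t_i=\ell-1-i,\qquad A_i^{\zeta^{s_i}}w^{\zeta^{t_i}}\le R^{1-\eps/2}.
\end{equation}
For $i=0$ this follows from~\eqref{eq:fail} and $A_0\le a_0^{1+2\eta}$. For $i\ge1$ and $j\ge0$ we have
\[
a_{i+j}=\nu_*^{(1-\gamma^j)/m}a_i^{\gamma^j}.
\]
Since $\nu_*\le a_i^\tau$ and $\zeta-\gamma=(1-\gamma)\tau\zeta$, the case $j=1$ gives $a_{i+1}\le a_i^\zeta$. Hence $A_i\le a_1^{(1+2\eta)\zeta^{i-1}}$, and for $1\le i\le s_1+1$ we can take $(s_i,t_i):=(s_1+1-i,t_1)$. For $i=s_1+1+j$ with $1\le j\le t_1$ we take $(s_i,t_i):=(0,t_1-j)$. Then
\[
a_iw^{\zeta^{t_1-j}}=\bigl(\nu_*^{1/m}\bigr)^{1-\gamma^j}\bigl(a_{s_1+1}w^{\zeta^{t_1}}\bigr)^{\gamma^j}\le R^{1-\eps},
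\]
and $C_1^{i+1}=R^{o(1)}$. This proves~\eqref{eq:split}.

\emph{Step 3: counting paths.} Let $u_0,u_1,\dots$ be a path of length at most $\ell$ from $S$ to $v$. Since $\Delta(v)$ exceeds every $r_j$, there is a first $i$ with $\Delta(u_{i+1})>r_{i+1}$. Write the rest of the path as $z_1=u_{i+1},\dots,z_J=v$, where $1\le J\le\ell-i$. Then $z_1$ is an $i$-exit in the graph without $z_2,\dots,z_J$. By Mecke's formula, such tuples are counted by~\eqref{eq:density} with $g=g_i$.

For each pair $(i,J)$ choose $s\le s_i$ and $t\le t_i$ with $s+t=J-1$. Apply Lemma~\ref{lem:caps} to $g=p(v,\cdot)$ and, if $R>\nu$, to every $g_i$. Outside an event of probability $O(w^{-\eta'}+\sum_iA_i^{-\eta'})=o(1)$, in every such tuple $(z_1,\dots,z_s)$ is $A_i$-capped and $(z_{J-1},\dots,z_{s+1})$ is $w$-capped.

It remains to count the capped tuples. First fix their weights. If $R>\nu$, then one of the $J$ links of the chain $0,z_1,\dots,z_J$ has $D\ge R/J^d$. By~\eqref{eq:pupper} or~\eqref{eq:g}, its factor in~\eqref{eq:density} is at most $CJ^d/R$ times the product of its two end weights. If $R\le\nu$, the same bound holds for the factor $g_i(z_1)$. Remove this link, and integrate out the positions on either side of it, starting next to the gap. Summing over the choice of the link, we get at most
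\[
J^{d+1}C^J\,\frac{A_iw}{R}\prod_{j<J}w_{z_j}^2.
\]
Now integrate over the capped weights. By~\eqref{eq:mom}, \eqref{eq:tele}, \eqref{eq:ladder} and~\eqref{eq:split}, the result is at most
\[
J^{d+1}C^J\,[A_i]_s^+\,[w]_t^+/R\le R^{-\eps/4}.
\]
There are only $O((\log\log R)^2)$ pairs $(i,J)$, so whp no such path exists.
\end{proof}

\subsection{Isolation strategies: Proof of Theorem~\ref{thm:contain}}
Choose $\tau$ such that (U) holds and $\zeta\le b$, and fix $1<\theta<m$. Apply Lemma~\ref{lem:caps} with $a=\nu$ and with $g$ the indicator of $B_0$. Whp all paths $z_1,z_2,\dots$ that start in $B_0$ satisfy $w_{z_j}\le h_j:=[\nu]_j^+$.

By~\eqref{eq:pupper}, a vertex $z$ with $w_z\le h_j$ has in expectation at most $Cw_z(h_j/X)^{\theta-1}$ edges with $D\ge X$. Take $X:=h_j^{1+2/(\theta-1)}$. By Lemma~\ref{lem:caps}, the probability that a capped path continues from $z_j$ along such an edge is at most $C^{j+1}/h_j$. These bounds sum to $o(1)$. As $h_j\le\nu^{2\zeta^j}$, adding up the edge lengths proves the first claim.

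A vertex of random weight at distance $r$ from the boundary of a ball $B$ has in expectation $O(\min\{1,r^{-d(\theta-1)}\})$ neighbours on the other side. Integrating over $B$ gives $O(|B|^{\max\{2-\theta,1-1/d\}}\log|B|)$. Finally, $\theta$ can be taken arbitrarily close to $\min\{\alpha,\beta-1\}$.\qed

\section{Infection times: Proof of Theorem~\ref{thm:time}(a)}\label{sec:time}

The first inequality is Proposition~\ref{prop:slow}, and the second is trivial. For the last assertion we may assume $\delta<1-1/m<1/2$. If $w\le R^{1-\delta}$, it follows from Lemma~\ref{lem:arith}, as $a_0,a_1\le R^{1/m}$. Otherwise $R<\nu$, so $a_1w\ge R^{1/\tau+1/2}$ and $\Lambda_\eps(w)=2$.

It remains to show that whp $L_v\le\ell:=\Lambda_\eps(w)$. We pass to subsequences freely. If $R$ is bounded, then $\mu(v)\to\infty$ and whp $L_v\le1$. So let $R\to\infty$.

If $a_0^\zeta\le a_1^{1+\eps/2}$, then $\ell\ge\ell_\eps(a_0,w,R)$ implies $\ell-1\ge\ell_{\eps/3}(a_1,w,R)$, directly from~\eqref{eq:ell}. Since $a_1\ge\nu_*^{1/\tau}$, there is therefore in all cases an $i\in\{0,1\}$ with
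\[
\ell-i\ge\ell_{\eps/3}(a_i,w,R)\qquad\text{and}\qquad a_i\ge\nu_*^{\gamma/\tau+c\eps}.
\]
Let $Q\subseteq B_0$ be a ball of volume $\min\{\nu,R\log R\}=\nu_*^{1+o(1)}$ that contains a point of $B_0$ closest to $v$. Then $N:=|Q|\rho^\tau\to\infty$, and $v$ lies in a concentric ball $Q'\supseteq Q$ of volume at most $3^dR\log R$. Put $a:=a_i^{1-\eta}$, with $\eta$ small in terms of $\eps$.

Split $V$ into three colour classes. We show, using only the first two, that whp a set $I$ of strength $a$ in $Q$ is infected by round $i$. Proposition~\ref{prop:fast}(a), applied to the third class with a smaller $\eps$, then finishes the proof. Note that for $\alpha<\infty$, any $I\subseteq Q$ has strength $a$ with margin $c\sum_{z\in I}\min\{1,w_z/a\}^\alpha$.

\emph{Case $i=0$.} Let $I$ be the set of seeds of the first class in $Q$. If $\alpha<\tau$, the margin is whp at least $c\rho|Q|a^{-\alpha}\ge ca_0^{\eta m}\to\infty$. If $\alpha\ge\tau$, then whp $I$ contains at least $c\rho|Q|a^{-\tau}\ge ca_0^{\eta m}$ vertices of weight at least $\kappa a$.

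\emph{Case $i=1$.} Let $K\to\infty$ with $K^\tau=o(\min\{N,a_1^\eta\})$. Put $y:=K/\rho$ if $\alpha<\tau$, and $y:=\max\{K/\rho,\kappa a\}$ otherwise. In both cases $|Q|y^{-\tau}\to\infty$. Let $I$ consist of the vertices of the second class in $Q$ that have weight at least $y$ and $k$ seed neighbours in the first class. A vertex $u$ in $Q$ of weight at least $y$ has $\mu(u)\ge c\min\{K,\rho\nu\}\to\infty$. So by Markov's inequality, whp $|I|\ge c|Q|y^{-\tau}$. This suffices if $\alpha\ge\tau$. If $\alpha<\tau$, then $(\rho a_1)^\alpha\le N$, so the margin is at least
\[
cNK^{-\tau}\min\{1,(\rho a)^{-\alpha}\}\ge cK^{-\tau}\min\{N,a_1^{\eta\alpha}\}\to\infty.
\]
This completes the proof.\qed

\section{Threshold and speed of the process}\label{sec:threshold}

Here $\tau=\beta-1$ unless stated otherwise. Fix $\eta_0>0$ with $1/\tau-\eta_0>1/2$ and $1-\tau\eta_0>1/\tau$. A \emph{hub} is a vertex in $2B_0$ of weight at least $h:=\nu^{1/\tau-\eta_0}$. Whp there are $\nu^{\tau\eta_0+o(1)}$ hubs. By~\eqref{eq:plower}, any two of them are adjacent with probability at least $c$.

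Colour the vertices red, green or blue uniformly at random. Any set of $\omega(1)$ red hubs has strength $h/\kappa\ge|2B_0|^{1/2}$ in $2B_0$, and $\gamma/\tau<1/2$ for every exponent $\tau<2$. So if such a set is chosen independently of the blue vertices, Proposition~\ref{prop:fast} applies to it and to the blue class. We define $c_0$ as the constant given by part (b) for $K=0$ and one fixed exponent satisfying (L). In particular, whp the infection of all hubs implies $\cO$.

\subsection{Proof of Theorem~\ref{thm:main}}
Besides (ii)--(iv), we prove that whp
\begin{equation}\label{eq:dich}
\text{all hubs are infected by round $k+2$,\quad or\quad $|V^{\le\infty}\setminus S|\le k-2$ and $\cO$ fails.}
\end{equation}
This implies (i). Passing to a subsequence, we assume that $\log_\nu(1/\rho)\to r\in[0,\infty]$. If $r>0$, then whp $|S|=o(n)$.

\subsubsection*{Subcritical regime: $r>1/\tau$}
By~\eqref{eq:two} and~\eqref{eq:mom}, both $\lambda$ and the expected number of vertices with two seed neighbours are $O(\nu\rho^{\tau'})$ for every $\tau'<\tau$. This is $o(1)$ for suitable $\tau'$. So we are in case (iv), and whp $V^{\le\infty}=S$.

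\subsubsection*{Near-critical regime: $r=1/\tau$}
Now $\rho\nu=\nu^{\gamma/\tau+o(1)}$. Let $H$ be the set of hubs that are not seeds. It is a Poisson process independent of $S$, and whp it contains all hubs.

\begin{claim}\label{claim:hubs}
Whp every vertex with at least two seed neighbours is a hub.
\end{claim}
\begin{proof}
By~\eqref{eq:two}, the expected number of such vertices of weight below $h$ is at most
\begin{equation}\label{eq:light}
C\nu\rho^2\,\EE[W^2;W\le h]\le\nu^{-(2-\tau)\eta_0+o(1)}.
\end{equation}
Fix $1<\theta<m$. Outside $2B_0$ we have $\mu(u)\le C\rho\nu(w_u/D(u,0))^\theta$. By~\eqref{eq:mom}, for $1<\tau'<\tau$ the expected number of such vertices outside $2B_0$ is at most
\[
C\int_\nu^\infty\bigl((\rho\nu)^{1/\theta}/D\bigr)^{\tau'}dD\le C\nu\rho^{\tau'}(\rho\nu)^{-(1-1/\theta)\tau'}.
\]
This is $o(1)$ when $\tau'$ is close to $\tau$.
\end{proof}

\begin{claim}\label{claim:poisson}
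There are variables $Y_u\sim\Po(\mu(u))$, $u\in H$, which given $H$ are independent of each other and of the edges inside $H$, such that whp every $u\in H$ has exactly $Y_u$ seed neighbours.
\end{claim}
\begin{proof}
Let $X_u$ count the seed neighbours of $u$, and let $X'_u$ count those that have no other neighbour in $H$. Given $H$, the $X'_u$ are independent Poisson variables with means $\mu'_u\le\mu(u)$. A seed of weight $y$ has a Poisson number of neighbours in $H$, with mean at most $yz$, where $z:=C\EE[W;W\ge h]=h^{-\gamma+o(1)}$. A Poisson variable $Z$ with mean $M$ satisfies $\EE[Z;Z\ge2]\le M\min\{1,M\}$. Hence
\[
\EE\sum_{u\in H}(\mu(u)-\mu'_u)=\EE\sum_{u\in H}(X_u-X'_u)\le\rho\nu\,\EE[zW\min\{1,zW\}]\le\nu^{\gamma/\tau-\gamma(1-\tau\eta_0)+o(1)}=o(1).
\]
Let $Y_u$ be $X'_u$ plus an independent $\Po(\mu(u)-\mu'_u)$ variable. Then whp $X_u=X'_u=Y_u$ for all $u$.
\end{proof}

\begin{claim}\label{claim:ignite}
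Whp, if at least $k-1$ non-seeds are ever infected, then all hubs are infected by round $k+2$.
\end{claim}
\begin{proof}
The number of $u\in H$ with $Y_u\ge1$ is Poisson with mean at least $c\nu\Pr[W\ge h]\rho h=\nu^{\gamma\eta_0+o(1)}$. By the Chernoff bound and a union bound, whp any $k+1$ hubs have at least $k$ common neighbours among these vertices.

Order the non-seeds by infection time. The first $k-1$ of them are infected by round $k-1$. Each has at least two seed neighbours, so they are hubs by Claim~\ref{claim:hubs}. They have a common neighbour $u\in H$ with $Y_u\ge1$, so $k$ hubs are infected by round $k$. Any further hub has $k$ common neighbours with these, and so it is infected by round $k+2$.
\end{proof}

This proves~\eqref{eq:dich}. By Claims~\ref{claim:hubs} and~\ref{claim:poisson}, whp $|V^{\le1}\setminus S|$ equals the number of $u\in H$ with $Y_u\ge k$. That number is Poisson with some mean $M$. The bounds on $\mu$ and~\eqref{eq:light} give $c\lambda-o(1)\le M\le C\lambda$. Thus
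\[
\Pr[V^{\le\infty}=S]=e^{-M}\pm o(1),\qquad\Pr[\cO]\ge\Pr[\Po(M)\ge k-1]-o(1),
\]
which gives (ii)--(iv).

\subsubsection*{Supercritical regime: $r<1/\tau$}
Here $\lambda\ge\nu\Pr[W\ge1/\rho]\ge\nu^c$, so we are in case (ii). Decrease $\rho$ until $\lambda=\log\nu$. By the estimates on $\lambda$ in the two outer regimes, the new rate is near-critical, and for it whp all hubs are infected by round $k+2$. By monotonicity the same holds for the original rate.\qed

\subsection{Proof of Theorem~\ref{thm:prob}}
\subsubsection*{Part (b)}
We are in the near-critical regime. By~\eqref{eq:dich}, whp $\cO$ holds exactly if at least $k-1$ non-seeds are infected. The first $k-1$ such infections involve only the seeds and the hubs with $Y_u\ge2$. Give each such hub the type $\min\{Y_u,k\}$. The numbers of hubs of the different types are independent Poisson variables. The edge probabilities between hubs tend to $p_\infty$ uniformly, because $h^2/\nu\to\infty$. So it suffices to show that the means converge to~\eqref{eq:means}.

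Put $y_u:=K_F\rho w_u$ and fix $\eps>0$. By regular variation, $\nu\Pr[K_F\rho W\ge y]\to\xi y^{-\tau}$ for all $y>0$. Hubs with $y_u>1/\eps$ therefore contribute $O(\eps^\tau)$ to the means. Karamata's theorem~\cite{BGT} gives $\EE[W^2;W\le y]=O(y^2\Pr[W\ge y])$, so by~\eqref{eq:two} hubs with $y_u<\eps$ contribute $O(\eps^{2-\tau})$.

Let $\eps\le y_u\le1/\eps$, so that $h\le w_u=o(\nu)$. The seeds $z$ with $D(u,z)\ge c\nu$ contribute to $\mu(u)$ at most
\[
\rho w_u\,\EE\Bigl[W\int_{c\nu/(w_uW)}^\infty F(1/t)\,dt\Bigr]=o(1),
\]
by dominated convergence. The same expression with lower limit $0$ equals $y_u$. Hence, for each fixed $\delta>0$, we have uniformly $\mu(u)=y_u-o(1)$ in $(1-\delta)B_0$ and $\mu(u)=o(1)$ outside $(1+\delta)B_0$. The shell in between contributes $O(\delta\eps^{-\tau})$. Let $\delta\to0$ and then $\eps\to0$. The mean number of hubs with $Y_u\ge j$, where $j\ge2$, tends to
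\[
\xi\int_0^\infty\Pr[\Po(y)\ge j]\,\tau y^{-\tau-1}\,dy=\frac{\xi\,\Gamma(j-\tau)}{(j-1)!}.
\]
Taking differences gives~\eqref{eq:means}.

\subsubsection*{Part (a), upper bound}
By Theorem~\ref{thm:main} we may assume, for both bounds, that $\bar\lambda:=\nu\rho^\tau\le1$. Put $\sigma:=\rho\nu\le\sqrt n$ and $b:=\sigma\nu^{-\gamma}$, so that $\bar\lambda=b\sigma^\gamma$. Since $\Pr[|S|\ge j]\le\sigma^j/j!$, the event $|S|\ge c_0n/2$ has probability at most $\sigma^ke^{-n}$, which is negligible.

Otherwise $\cO$ requires $k-1$ infected non-seeds. List the first $k-1$ of them in reverse order as $v_2,\dots,v_k$. Then $v_j$ has at least $j$ seed neighbours. Order the seeds by weight, breaking ties by position, and let $u_j$ be the lightest seed neighbour of $v_j$. For $j=2,\dots,k$ in turn, choose a seed neighbour $u'_j\ne u_j$ of $v_j$ that differs from $u'_2,\dots,u'_{j-1}$. Regard $u_j$ as the parent of $u'_j$. Every seed has at most one parent, and parents are lighter, so the paths $u_jv_ju'_j$ form a forest.

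There are $O(1)$ shapes of such forests, and we count each by Mecke's formula. For a fixed seed $u$, the expected number of paths $uvu'$ that end in a seed with $w_{u'}\ge w_u$ is at most
\[
C\,\EE\bigl[w_uW\cdot\sigma\min\{1,WW'/\nu\};\,W'\ge w_u\bigr]\le C\sigma\nu^{-\gamma}w_u\,\EE[W^\gamma;W\ge w_u]\le Cb.
\]
Here $W'$ is an independent copy of $W$, and we used~\eqref{eq:pupper} and~\eqref{eq:mom}. The bound does not depend on $u$. So, integrating from the leaves, each $v_j$ contributes a factor $Cb$ and each root a factor $\sigma$. For $\sigma\le1$ the total is $O(\sigma b^{k-1})$, as claimed.

For $\sigma\ge1$ we have $b\le\bar\lambda$, and we avoid the factors $\sigma$ as follows. By~\eqref{eq:two} and~\eqref{eq:mom}, $\int\min\{1,\mu(v)\}^2\,dv\le C\bar\lambda$. Delete the two edges at every $v_j$ with $\mu(v_j)\ge1$, and discard isolated seeds. Each such $v_j$ now contributes a factor $C\bar\lambda$. In each remaining tree, integrate from the leaves until one path $u_jv_ju'_j$ is left. This path contributes at most $\int_{\mu(v)<1}\mu(v)^2\,dv\le C\bar\lambda$. The total is $O(\bar\lambda^{k-1})$.

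\subsubsection*{Part (a), lower bound}
It suffices to infect $k$ hubs with the stated probability using green vertices only. Given this, whp $\omega(1)$ red hubs are adjacent to all of them, and $\cO$ follows whp from the definition of $c_0$.

Split the green vertices into classes $G_0,\dots,G_{k-1}$ of constant probability and classes $G'_j$, $j\ge1$, of probability $c/j^2$. We first find a number $y_1\ge1$, a set $T$ of $k-1$ infected hubs, and another infected vertex $z_1$ in $B_0$ of weight at least $y_1$. They will be such that every vertex in $B_0$ of weight at least $y_1$ is adjacent to all of $T$ with probability at least $c$.

Let $\sigma\le1$. With probability $\Omega(\sigma^k\nu^{-\gamma(k-1)})$ there are $k$ seeds in $G_0$ and a set $T$ of $k-1$ vertices of $G_1$ in $B_0$, of weight at least $\kappa\nu$, that are adjacent to all these seeds. Let $z_1$ be one of the seeds, and $y_1:=1$.

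Let $\sigma\ge1$, and put $y_1:=\kappa\sigma$. For each $1\le j<k$, independently with probability $\Omega(\bar\lambda)$, the class $G_j$ contains a non-seed in $B_0$ of weight at least $1/\rho$ with $k$ seed neighbours in $G_j$. These vertices form $T$. Next take $\Theta(1/\rho)$ disjoint balls of volume $\sigma$ in $B_0$. As $\rho\sigma\le1$, each contains a seed of $G_0$ with probability $\Theta(\rho\sigma)$. So with probability $\Omega(1)$ at least $c\sigma$ of them do. Consider the vertices of $G'_1$ in these balls that have weight at least $y_1$ and are adjacent to all of $T$ and to a seed of $G_0$. Their number is Poisson with mean at least $c\sigma^2y_1^{-\tau}\ge c$. Hence $z_1$ exists with probability $\Omega(1)$.

In both cases put $y_j:=2^{j-1}y_1$. While $y_j<h$, look for a vertex $z_{j+1}\in G'_{j+1}$ in $B_0$ of weight at least $y_{j+1}$ that is adjacent to $z_j$ and to all of $T$. Such a vertex becomes infected. By~\eqref{eq:nbrs}, the number of candidates is Poisson with mean at least
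\[
cj^{-2}\min\{y_j^2,\nu\}\,y_j^{-\tau}\ge cj^{-2}2^{cj}.
\]
So all steps succeed with probability at least $\prod_{j\ge1}(1-\exp(-cj^{-2}2^{cj}))>0$. The last $z_j$ is a $k$-th infected hub.\qed

\subsection{Proof of Theorems~\ref{thm:rounds} and~\ref{thm:time}(b)}
Assume first a strong power law. By~\eqref{eq:dich}, whp $\cO$ implies that all red hubs are infected by round $k+2$. Proposition~\ref{prop:fast}(b) then gives Theorem~\ref{thm:rounds}(b). Proposition~\ref{prop:fast}(a) with $|Q'|=\Theta(R)$, together with Lemma~\ref{lem:arith}, gives the upper bound in Theorem~\ref{thm:time}(b).

For the lower bounds we may increase $\rho$ to $1$. If $\Delta(v)^d\ge\nu$, then $a_0=a_1=\nu^{1/m}$, and Proposition~\ref{prop:slow} and Lemma~\ref{lem:arith} give the lower bound in Theorem~\ref{thm:time}(b). For Theorem~\ref{thm:rounds}(a), choose $w\to\infty$ so slowly that $w\le\log n$ and $t-i_\infty+\log_\zeta\log w\to-\infty$. As $\nu=o(n)$, in expectation all but $o(n)$ vertices satisfy $w_v\le w$ and $\Delta(v)^d\ge\max\{\nu,\sqrt n\}$. For these vertices,
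\[
\Lambda_{-\eps}(w)=i_\infty-\log_\zeta\log w\pm O(1)>\max\{2,t\}.
\]
So $\EE[|V^{\le t}|]=o(n)$ by Proposition~\ref{prop:slow} and Mecke's formula.

For a weak power law, apply Proposition~\ref{prop:fast} with $\tau$ slightly above $\beta-1$, and Proposition~\ref{prop:slow} with $\tau$ slightly below. This multiplies $i_\infty$ and $\Lambda$ by a factor arbitrarily close to $1$, while the additive constants from Lemma~\ref{lem:arith} stay bounded.\qed

\section{Concluding remarks}

Weak geometry changes the evolution very little. For $\alpha<\beta-1$ the effective weights $a_0$ and $a_1$ of the source depend on $\alpha$, which can advance the outbreak by a bounded number of rounds. Apart from this, the formula for the infection times is the same for all $\alpha$.

We have not determined the fraction of vertices that an outbreak eventually reaches. In the general model there is no reason for it to converge, since $p$ may vary with $n$. For a fixed function $F$ as in Theorem~\ref{thm:prob}(b), a law of large numbers like that of~\cite{AFP} remains open.

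\end{document}
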